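\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\def\Bbar{\overline{B}}
\def\nubar{{\overline{\nu}}}
\def\Dst{{D^*}}
\def\Re{\mathrm{Re}}
\def\Im{\mathrm{Im}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\C{\bm{C}}
\def\A{\bm{A}}
\def\Ch{\hat{\bm{C}}}
\def\Ah{\hat{\bm{A}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Identifying leptoquarks in $\bm{\Bbar\to D^{(*)}\tau\nubar}$\\[1mm]
without form factor values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We examine how far leptoquark models can be tested in $\Bbar\to D^{(*)}\tau\nubar$ when only the signs of the hadronic form factors are known. For any number of leptoquarks, with complex couplings to left-handed neutrinos of all flavours, the visible distributions depend on twelve real combinations of Wilson coefficients. We show that eleven of them can be measured without form factor values, provided that the scalar and pseudoscalar coefficients are not real multiples of the vector one. The twelfth, the modulus of the tensor coefficient, cannot. The scalar coefficients follow from angles whose cotangents are exactly linear in $1/q^2$. We obtain necessary and sufficient conditions for the data to come from a given leptoquark, an observable whose sign separates $R_2$ from $S_1$, and a formula for the $\nu_\tau$ fraction of the leptoquark amplitude. The proviso is met by the $R_2$ solution of the present anomaly.
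\end{abstract}

\section{Introduction}

The rates of $\Bbar\to D^{(*)}\tau\nubar$ have stayed above their Standard Model (SM) values for more than a decade. They are quoted through the ratios
\begin{equation}
 R(D^{(*)})=\frac{\B(\Bbar\to D^{(*)}\tau\nubar)}{\B(\Bbar\to D^{(*)}\ell\nubar)}\,,\qquad \ell=e,\mu\,,
\end{equation}
whose preliminary 2026 world averages are \cite{HFLAV}
\begin{equation}
 R(D)=0.359\pm0.024\,,\qquad R(\Dst)=0.280\pm0.011\,,
 \label{eq:data}
\end{equation}
with correlation $-0.37$. A representative SM prediction is \cite{IKW}
\begin{equation}
 R(D)^{\rm SM}=0.290\pm0.003\,,\qquad R(\Dst)^{\rm SM}=0.248\pm0.001\,.
 \label{eq:SM}
\end{equation}

Leptoquarks are among the leading candidates for the New Physics (NP) behind this excess. Sakaki, Tanaka, Tayduganov and Watanabe \cite{STTW} confronted all the relevant types \cite{BRW} with the data. They found that $S_1$, $R_2$ and $U_1$ are viable, and proposed correlations among asymmetries to tell the solutions apart. They also observed that a constraint on scalar or tensor couplings can depend appreciably on the form factors used. Later fits have much better hadronic input \cite{IKW}, but the difficulty of principle remains. The tensor form factors are absent from the SM light-lepton spectra, and the scalar and pseudoscalar ones are negligible there. As Prim and Robinson stress \cite{PR}, this creates degeneracies between NP couplings and hadronic modelling.

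Much is known about what can be observed. With form factors as input, the pion distribution in $\tau\to\pi\nu$ is sensitive to the modulus and phase of a scalar coupling \cite{NTW}. Seven $\tau$ asymmetries can be extracted from visible momenta \cite{AMW,Asadi,PHN}, and the distribution including $\Dst\to D\pi$ is known for general NP \cite{LPR,BDKL}. The closest work on removing the form factors is that of Alguer\'o {\it et al.} \cite{ADMN}. They derived relations among the $\Bbar\to\Dst\tau\nubar$ angular coefficients at fixed $q^2$ that hold for any hadronic input. These relations are consistency tests, and none survives when the tensor operator is present, as it is for $S_1$ and $R_2$. Bobeth {\it et al.} \cite{Bobeth} pointed out, for light leptons, that nonlinear relations among products of Wilson coefficients can reveal lepton flavour violation although the neutrino is not seen.

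In this work we find all the information on leptoquark Wilson coefficients that these decays contain when the form factors are arbitrary functions of known sign. The tensor operator and all neutrino flavours are included. To our knowledge, it has not been shown before that the values of the scalar coefficients, the type of leptoquark and the flavour content of the neutrino can be obtained in this way. The main step is to compare different values of $q^2$, between which the Ward identities fix how a certain angle changes. Section~\ref{sec:H} sets up the amplitudes and the visible distribution. In Sec.~\ref{sec:LQ} we determine the coefficients and prove that nothing further can be determined. Section~\ref{sec:corr} gives the correlations that characterize each leptoquark, and we conclude in Sec.~\ref{sec:concl}. The hadronic functions and the derivation of the distribution are placed in two appendices.

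\section{Effective Hamiltonian and helicity amplitudes}\label{sec:H}

We take the neutrinos to be massless and left-handed, and keep the four operators that leptoquark exchange produces at dimension six,
\begin{equation}
\begin{split}
 \mathcal H_{\rm eff}=2\sqrt2G_FV_{cb}\sum_{l=e,\mu,\tau}\Big[&(\delta_{l\tau}+C^l_{V_L})(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_{lL})
 +C^l_{S_R}(\bar c_Lb_R)(\bar\tau_R\nu_{lL})\\
 &+C^l_{S_L}(\bar c_Rb_L)(\bar\tau_R\nu_{lL})
 +C^l_T(\bar c_R\sigma^{\mu\nu}b_L)(\bar\tau_R\sigma_{\mu\nu}\nu_{lL})\Big]\,.
\end{split}
\label{eq:Heff}
\end{equation}
The light-lepton modes and the $\tau$ decay are assumed to be as in the SM. We neglect QED corrections, the light-lepton masses and the $\Dst$ width.

Since every rate is summed over $l$, we collect the coefficients into vectors $\C_V,\C_S,\C_P,\C_T\in\mathbb C^3$ with components
\begin{equation}
 C_V^l=\delta_{l\tau}+C^l_{V_L}\,,\qquad C^l_S=C^l_{S_R}+C^l_{S_L}\,,\qquad C^l_P=C^l_{S_R}-C^l_{S_L}\,,\qquad C_T^l\,.
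\end{equation}
We write $\ip{X}{Y}=\sum_lX^{l*}Y^l$, $|X|^2=\ip XX$ and $\hat X=X/|X|$, and assume $\C_V\ne0$.

We work in the $\tau\nubar$ rest frame, with $\hat z$ along the $D^{(*)}$ momentum, and put $r=m_\tau/\sqrt{q^2}<1$. The hadronic side enters through a scalar $a$ and two three-vectors, $\vec v$ from the vector current and $\vec t$ from the tensor current. Each of their components is a vector in flavour space. The helicity amplitudes of Ref.~\cite{STTW} then take the following form (see Appendix~\ref{app:FF}).
\begin{itemize}
\item $\bm{\Bbar\to D\tau\nubar}$:
\begin{equation}
 a=s\,\A_S\,,\qquad \vec v=h\,\C_V\,\hat z\,,\qquad \vec t=g\,\C_T\,\hat z\,.
 \label{eq:ampD}
\end{equation}
\item $\bm{\Bbar\to\Dst(\to D\pi)\tau\nubar}$, where $\hat d=d_z\hat z+\vec d_\perp$ is the direction of the $D$ in the $\Dst$ rest frame:
\begin{equation}
\begin{split}
 a&=s_*d_z\,\A_P\,,\\
 \vec v&=\C_V\,\big(h_0d_z\hat z+h_\parallel\vec d_\perp+ih_\perp\,\hat z\times\hat d\,\big)\,,\\
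 \vec t&=-\C_T\,\big(g_0d_z\hat z+g_\parallel\vec d_\perp-ig_\perp\,\hat z\times\hat d\,\big)\,.
\end{split}
\label{eq:ampDst}
\end{equation}
\end{itemize}
Here
\begin{equation}
 \A_{S,P}=\C_V+\kappa_{S,P}\,\C_{S,P}\,,\qquad
 \kappa_S=\frac{q^2}{m_\tau(m_b-m_c)}\,,\qquad \kappa_P=\frac{q^2}{m_\tau(m_b+m_c)}\,.
 \label{eq:A}
\end{equation}
Equation~\eqref{eq:A} is the familiar consequence of the vector and axial Ward identities \cite{Tanaka}. It is exact in QCD when the masses and the coefficients are renormalized in the same scheme and at the same scale.

The ten functions $s$, $h$, $g$, $s_*$, $h_{0,\parallel,\perp}$ and $g_{0,\parallel,\perp}$ of $q^2$ are real by time-reversal invariance, and all are positive in the heavy quark limit. {\it Our only further hadronic assumption is that they are positive and continuous in the interior of the physical range.} We call any such set of functions admissible.

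Consider now $\tau^-\to\pi^-\nu_\tau$ with a known $B$ momentum, as in a tagged $e^+e^-$ event. Let $\hat n$ be the pion direction and $c$ the cosine of the helicity angle of the $\tau$ decay. The pion energy fixes $c$, and hence the angle $\psi$ between the pion and the $\tau$. The visible distribution is
\begin{equation}
 \frac{d\Gamma}{dq^2\,dc\,d\Omega_n}=\frac{3\,\N\B_\tau}{16\pi}\,F\,,\qquad
 \N=\frac{G_F^2|V_{cb}|^2}{192\pi^3m_B^3}\,q^2\sqrt\lambda\,(1-r^2)^2\,,
\end{equation}
where $\B_\tau=\B(\tau\to\pi\nu)$ and $\lambda=[(m_B-m_{D^{(*)}})^2-q^2][(m_B+m_{D^{(*)}})^2-q^2]$. The $\Dst$ mode has an extra factor $3\B(\Dst\to D\pi)\,d\Omega_d/4\pi$. In terms of
\begin{equation}
 \vec u_+=r\vec v+\vec t\,,\qquad \vec u_-=\vec v+r\vec t\,,
 \label{eq:u}
\end{equation}
the function $F$ reads
\begin{equation}
\begin{split}
 F={}&(1+c)\big[M_++\cos\psi\;\hat n\cdot\vec W_++P_2(\cos\psi)\,n_in_jQ^{++}_{ij}\big]\\
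 &+(1-c)\big[M_-+\cos\psi\;\hat n\cdot\vec W_--P_2(\cos\psi)\,n_in_jQ^{--}_{ij}\big]\\
 &+\sqrt{1-c^2}\,\sin\psi\,\big[\hat n\cdot\vec W_0+3\cos\psi\;n_in_jQ^{+-}_{ij}\big]\,,
\end{split}
\label{eq:F}
\end{equation}
with $P_2$ the Legendre polynomial and
\begin{equation}
\begin{gathered}
 M_+=|a|^2+\tfrac13|\vec u_+|^2\,,\qquad M_-=\tfrac23|\vec u_-|^2\,,\qquad \vec W_+=2\Re\ip{a}{\vec u_+}\,,\\
 \vec W_-=i\langle\vec u_-\times\vec u_-\rangle\,,\qquad
 \vec W_0=2\Re\ip{a}{\vec u_-}+\Im\langle\vec u_+\times\vec u_-\rangle\,.
\end{gathered}
\label{eq:MW}
\end{equation}
Here $\langle\vec u\times\vec w\rangle_i=\epsilon_{ijk}\ip{u_j}{w_k}$, and $Q^{+-}_{ij}$ is the symmetric traceless part of $\Re\ip{u_{+i}}{u_{-j}}$, with $Q^{\pm\pm}_{ij}$ defined in the same way.

Equation~\eqref{eq:F} is a vector form of the distributions of Refs.~\cite{Asadi,BDKL}. We derive it in Appendix~\ref{app:dist}, where we also check that its eight coefficients can be separated at each $q^2$ and $\hat d$. Since Eq.~\eqref{eq:u} has the inverse
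\begin{equation}
 \vec v=\frac{\vec u_--r\vec u_+}{1-r^2}\,,\qquad \vec t=\frac{\vec u_+-r\vec u_-}{1-r^2}\,,
 \label{eq:inv}
\end{equation}
the tensors $Q^{vv}$, $Q^{vt}$ and $Q^{tt}$ built from $\vec v$ and $\vec t$ are measurable as well. Up to the common factor $\N$, all these quantities are linear moments of the data.

\section{Testing leptoquark models}\label{sec:LQ}

\subsection{Wilson coefficients}

In the tree-level matching of Ref.~\cite{STTW}, the neutrino index of every coefficient generated by one leptoquark sits on the same coupling. The NP parts of the four vectors are therefore proportional to one unit vector $\bm f$ in flavour space, as listed in Table~\ref{tab:LQ}. The positive number $K$ equals 4 at the leptoquark mass and about 7.8 at the $b$ mass for a 1~TeV leptoquark \cite{STTW}. Our tests use only its sign.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
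\hline
 & $\C_V$ & $\C_S$ & $\C_P$ & $\C_T$\\
\hline
$S_3,\ U_3$ & $\bm e_\tau+c_V\bm f$ & 0 & 0 & 0\\
$V_2$ & $\bm e_\tau$ & $c_S\bm f$ & $c_S\bm f$ & 0\\
$U_1$ & $\bm e_\tau+c_V\bm f$ & $c_S\bm f$ & $c_S\bm f$ & 0\\
$R_2$ & $\bm e_\tau$ & $c_S\bm f$ & $-c_S\bm f$ & $+c_S\bm f/K$\\
$S_1$ & $\bm e_\tau+c_V\bm f$ & $c_S\bm f$ & $-c_S\bm f$ & $-c_S\bm f/K$\\
\hline
\end{tabular}
\caption{\footnotesize Coefficients generated by a single leptoquark. The unit vector $\bm f$ and the complex numbers $c_V$ and $c_S$ are free, and $\bm e_\tau$ is the unit vector of the $\tau$ flavour.}
\label{tab:LQ}
\end{table}

With several leptoquarks the four vectors are arbitrary, and this is the case treated in the rest of this section. By Eqs.~\eqref{eq:ampD}--\eqref{eq:MW}, the $\Dst$ mode depends on them only through the scalar products of $\C_V$, $\C_T$ and $\C_P$. In the $D$ mode the cross products vanish, and only the real parts of the products of $\C_V$, $\C_T$ and $\C_S$ appear. The two decays thus depend on twelve real numbers,
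\begin{equation}
\begin{gathered}
 |\C_V|\,,\quad |\C_T|\,,\quad |\C_P|\,,\quad \ip{\C_V}{\C_T}\,,\quad \ip{\C_V}{\C_P}\,,\quad \ip{\C_T}{\C_P}\,,\\
 |\C_S|\,,\quad \Re\ip{\C_V}{\C_S}\,,\quad \Re\ip{\C_T}{\C_S}\,.
\end{gathered}
\label{eq:twelve}
\end{equation}

For $X=S,P$ we split off the real multiple of $\C_V$,
\begin{equation}
 \C_X=\sigma_X\C_V+\C_X'\,,\qquad \sigma_X\in\mathbb R\,,\qquad \Re\ip{\C_V}{\C_X'}=0\,,\qquad \omega_X=|\C_X'|/|\C_V|\,.
 \label{eq:split}
\end{equation}
We call $\C_X$ {\it aligned} if $\omega_X=0$. A relative phase other than $0$ or $\pi$ makes $\omega_X$ nonzero, and so does a different flavour composition of $\C_X$ and $\C_V$.

\subsection{Constraints from $\bm{\Bbar\to D\tau\nubar}$}\label{sec:D}

In this mode $\vec v=v\hat z$ and $\vec t=t\hat z$. Define $G_{av}=\Re\ip av$, and likewise for the other pairs. The $zz$ components of $Q^{vv}$, $Q^{vt}$ and $Q^{tt}$ are $\frac23$ times $G_{vv}$, $G_{vt}$ and $G_{tt}$. The vectors $\vec W_+$ and $\vec W_0$ give $G_{av}$ and $G_{at}$ through Eq.~\eqref{eq:inv}, and $M_+$ then gives $G_{aa}$. All six entries of $G$ are thus measured.

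The light-lepton spectrum is $d\Gamma_\ell/dq^2=\N h^2/(1-r^2)^2$, so that
\begin{equation}
 |\C_V|^2=\frac{\N G_{vv}}{(1-r^2)^2\,d\Gamma_\ell/dq^2}\,.
 \label{eq:CV}
\end{equation}
Next, $G_{tt}$ vanishes if and only if $\C_T=0$, in which case all quantities containing $\Ch_T$ below are omitted. The positive functions $s$, $h$ and $g$ cancel in the ratios
\begin{equation}
\begin{gathered}
 \cos\delta_S\equiv\frac{G_{av}}{\sqrt{G_{aa}G_{vv}}}=\Re\ip{\Ah_S}{\Ch_V}\,,\\
 \frac{G_{at}}{\sqrt{G_{aa}G_{tt}}}=\Re\ip{\Ah_S}{\Ch_T}\,,\qquad
 \frac{G_{vt}}{\sqrt{G_{vv}G_{tt}}}=\Re\ip{\Ch_V}{\Ch_T}\,,
\end{gathered}
\label{eq:cos}
\end{equation}
where $0\le\delta_S\le\pi$.

At a single $q^2$ these ratios do not give $\C_S$, because the length of $\A_S$ is hidden by the unknown $s$. The $q^2$ dependence supplies that length. From Eqs.~\eqref{eq:A} and \eqref{eq:split} we have $\A_S=(1+\kappa_S\sigma_S)\C_V+\kappa_S\C_S'$, and hence
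\begin{equation}
 |\A_S|\cos\delta_S=(1+\kappa_S\sigma_S)\,|\C_V|\,,\qquad |\A_S|\sin\delta_S=\kappa_S\,\omega_S\,|\C_V|\,.
 \label{eq:tri}
\end{equation}
Thus $\C_S$ is aligned exactly when $G_{av}^2=G_{aa}G_{vv}$, which can be checked in the data. If it is not aligned, the ratio of the two equations gives
\begin{equation}
 \boxed{\ \cot\delta_S(q^2)=\frac{\sigma_S}{\omega_S}+\frac{m_\tau(m_b-m_c)}{\omega_S}\,\frac1{q^2}\ }
 \label{eq:line}
\end{equation}
for any form factors and any tensor coefficient.

The slope and the intercept of this straight line determine $\omega_S$ and $\sigma_S$. Two values of $q^2$ suffice, and every further value tests Eq.~\eqref{eq:Heff}. Equation~\eqref{eq:tri} now gives $|\A_S|$, and we obtain
\begin{equation}
\begin{gathered}
 \Re\ip{\C_V}{\C_S}=\sigma_S|\C_V|^2\,,\qquad |\C_S|^2=(\sigma_S^2+\omega_S^2)|\C_V|^2\,,\\
 \kappa_S\,\Re\ip{\Ch_T}{\C_S}=|\A_S|\,\Re\ip{\Ch_T}{\Ah_S}-\Re\ip{\Ch_T}{\C_V}\,.
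\end{gathered}
\label{eq:CS}
\end{equation}
The scalar form factor becomes an output of the measurement, since $s/h=\sqrt{G_{aa}/G_{vv}}\,|\C_V|/|\A_S|$.

\subsection{Constraints from $\bm{\Bbar\to\Dst\tau\nubar}$}\label{sec:Dst}

Here $F$ is a quadratic form in $\hat d$, so its value in any chosen direction is a linear combination of angular moments. We use three directions.

For $\hat d=\hat z$, Eq.~\eqref{eq:ampDst} reduces to Eq.~\eqref{eq:ampD} with $(s,h,g,\A_S)\to(s_*,h_0,-g_0,\A_P)$. The previous argument gives the real parts of the products of $\Ah_P$, $\Ch_V$ and $\Ch_T$, with a minus sign in the two ratios that contain $t$. If $\C_P$ is not aligned, the angle $\delta_P$ between $\A_P$ and $\C_V$ obeys
\begin{equation}
 \cot\delta_P(q^2)=\frac{\sigma_P}{\omega_P}+\frac{m_\tau(m_b+m_c)}{\omega_P}\,\frac1{q^2}\,,
 \label{eq:lineP}
\end{equation}
which determines $\sigma_P$, $\omega_P$, $|\C_P|$ and $|\A_P|$.

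For $\hat d=\hat x$ we have $\vec v=(h_\parallel,ih_\perp,0)\,\C_V$ and $\vec t=(-g_\parallel,ig_\perp,0)\,\C_T$. The moduli of the components follow from $|v_x|^2=Q^{vv}_{xx}-Q^{vv}_{zz}$ and its analogues. Since $2Q^{vt}_{xy}=-(h_\parallel g_\perp+h_\perp g_\parallel)\,\Im\ip{\C_V}{\C_T}$, we find
\begin{equation}
 \Im\ip{\Ch_V}{\Ch_T}=-\frac{2Q^{vt}_{xy}}{|v_x||t_y|+|v_y||t_x|}\,.
\end{equation}

For $\hat d=(\hat x+\hat z)/\sqrt2$, the $x$ and $z$ components of $\vec v$ are real multiples of $\C_V$, and those of $\vec t$ are real multiples of $\C_T$. Therefore $\langle\vec v\times\vec v\rangle_y=\langle\vec t\times\vec t\,\rangle_y=0$. Writing $w=\langle\vec v\times\vec t\,\rangle_y$, we have $\langle\vec t\times\vec v\rangle_y=-w^*$, and so
\begin{equation}
 W_{-,y}=-2r\,\Im\,w\,,\qquad \Im\langle\vec u_+\times\vec u_-\rangle_y=(1+r^2)\,\Im\,w\,.
\end{equation}
The cross product can then be removed from $W_{0,y}$,
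\begin{equation}
 2\Re\ip{a}{u_{+y}}=W_{+,y}\,,\qquad 2\Re\ip{a}{u_{-y}}=W_{0,y}+\frac{1+r^2}{2r}\,W_{-,y}\,,
\end{equation}
and Eq.~\eqref{eq:inv} gives $\Re\ip a{v_y}$ and $\Re\ip a{t_y}$. In this direction $a=s_*\A_P/\sqrt2$, $v_y=ih_\perp\C_V/\sqrt2$ and $t_y=ig_\perp\C_T/\sqrt2$, whose moduli are known from the first two directions. Hence
\begin{equation}
 \Im\ip{\Ah_P}{\Ch_V}=-\frac{\Re\ip a{v_y}}{|a||v_y|}\,,\qquad
 \Im\ip{\Ah_P}{\Ch_T}=-\frac{\Re\ip a{t_y}}{|a||t_y|}\,.
 \label{eq:ImA}
\end{equation}

We now know the complex products of the three unit vectors and the length of $\A_P$. The remaining coefficients are
\begin{equation}
 \kappa_P\ip{X}{\C_P}=|\A_P|\ip{X}{\Ah_P}-\ip{X}{\C_V}\,,\qquad X=\C_V,\ \Ch_T\,.
 \label{eq:CP}
\end{equation}

\subsection{Sensitivity of the constraints to hadronic form factors}\label{sec:FF}

Equations~\eqref{eq:CV}--\eqref{eq:CP} give every entry of the list \eqref{eq:twelve}, with $\Ch_T$ in place of $\C_T$. The missing modulus cannot be found by any other analysis. Indeed, we may multiply $\C_T$ by a positive constant and divide $g$ and $g_{0,\parallel,\perp}$ by the same constant. The new functions are admissible, and Eqs.~\eqref{eq:ampD} and \eqref{eq:ampDst} are unchanged. We have proved our main result.

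\medskip\noindent
{\bf (I)} {\it Let $\C_S$ and $\C_P$ be non-aligned, and let the hadronic functions be admissible but otherwise unknown. The visible $\Bbar\to D^{(*)}\tau\nubar$ distributions and the light-lepton spectra determine the twelve numbers \eqref{eq:twelve} up to a positive rescaling of $\C_T$. Conversely, any coefficients whose twelve numbers agree with these up to such a rescaling reproduce the same data for suitable admissible functions.}
\medskip

If only $\nu_\tau$ is emitted, we may take $C_V$ real and positive. Then (I) gives $C_V$, the complex number $C_P$ and the phase of $C_T$. It also gives the complex number $C_S$ when $\Im\,C_T\neq0$, and otherwise gives $C_S$ up to complex conjugation. Without the light-lepton spectra, only the common normalization $|\C_V|$ is lost in addition.

The assumption on alignment cannot be dropped. If $\C_S=\sigma_S\C_V$, then $a=s(1+\kappa_S\sigma_S)\C_V$. Two values of $\sigma_S$ for which $1+\kappa_S\sigma_S$ has the same sign at every physical $q^2$ are related by an admissible change of $s$. The data therefore determine this sign and nothing else about $\sigma_S$. In particular, if the sign is always positive, the scalar coupling can be absorbed entirely by $F_0\to(1+\kappa_S\sigma_S)F_0$, which even respects $F_0(0)=F_1(0)$.

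The loss in the aligned case is limited to the one number $\sigma_S$, because the other determinations above did not use $\omega_S\ne0$. One hadronic number restores it: $G_{av}/G_{vv}=(s/h)(1+\kappa_S\sigma_S)$, so it is enough to know $F_0/F_1$ at a single $q^2$. The same statements hold for $\C_P$ and $s_*/h_0$.

\section{Correlations between observables}\label{sec:corr}

We now ask whether data described by Eq.~\eqref{eq:Heff} can be attributed to one leptoquark. Every row of Table~\ref{tab:LQ} has $\C_S=\pm\C_P$, so no single leptoquark fits if only one of the two vectors is aligned. We first suppose that neither is aligned, which excludes $S_3$ and $U_3$.

It is useful to introduce the squared length of the part of $\C_V$ orthogonal to $\C_P$,
\begin{equation}
 \zeta=|\C_V|^2-|\ip{\Ch_P}{\C_V}|^2\,,
\end{equation}
which is measurable by (I). For any leptoquark sector, $\zeta>0$ shows that more than one neutrino flavour is emitted, in the spirit of Ref.~\cite{Bobeth}. For a single leptoquark we can say more. In that case $\Ch_P$ equals $\bm f$ up to a phase, and $\C_V-\bm e_\tau$ is proportional to $\bm f$. The part of $\C_V$ orthogonal to $\bm f$ is thus the same as that of $\bm e_\tau$, which gives the following result.

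\medskip\noindent
{\bf (II)} {\it For a single $S_1$, $R_2$, $U_1$ or $V_2$ leptoquark with non-aligned $\C_P$, the $\nu_\tau$ fraction of the leptoquark amplitude is obtained without form factor values from}
\begin{equation}
 |f^\tau|^2=1-\zeta\,.
 \label{eq:flavour}
\end{equation}

This lifts a known degeneracy. An $R_2$ leptoquark with a purely imaginary coupling to $\nu_\tau$ gives the same rates as one that couples to $\nu_e$ or $\nu_\mu$ \cite{STTW,BHN}. The first has $\zeta=0$ and the second has $\zeta=1$.

Reading off the rows of Table~\ref{tab:LQ} and using Eq.~\eqref{eq:flavour}, we find that the conditions in Table~\ref{tab:cond} are necessary. To see that they are sufficient, choose vectors $\C_V$ and $\C_P$ with the measured scalar products and set $\bm f=\Ch_P$. For $V_2$ and $U_1$, put $\C_S=\C_P$ and $\C_T=0$. For $R_2$ and $S_1$, put $\C_S=-\C_P$ and $\C_T=\pm\C_S/K$ respectively. The condition $\ip{\Ch_T}{\Ch_P}=\mp1$ forces the true $\Ch_T$ to be $\mp\Ch_P$, as in this choice. Together with the other conditions, it ensures that all the numbers \eqref{eq:twelve} are reproduced up to the scale of $\C_T$.

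It remains to identify the $\tau$ direction. We define
\begin{equation}
 \bm e=\C_V\quad (V_2,\,R_2)\,,\qquad
 \bm e=\C_V-\ip{\bm f}{\C_V}\bm f+\sqrt{1-\zeta}\,\bm f\quad (U_1,\,S_1)\,.
\end{equation}
The last column of Table~\ref{tab:cond} makes $\bm e$ a unit vector, and $\C_V-\bm e$ is zero or proportional to $\bm f$. A unitary transformation that takes $\bm e$ to $\bm e_\tau$ preserves all scalar products and brings the vectors to the form of Table~\ref{tab:LQ}. By (I), this leptoquark reproduces the data.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & scalar & tensor & vector\\
\hline
$V_2$ & $\omega_S=\omega_P$, \ $\sigma_S=\sigma_P$ & $\C_T=0$ & $|\C_V|=1$\\
$U_1$ & $\omega_S=\omega_P$, \ $\sigma_S=\sigma_P$ & $\C_T=0$ & $\zeta\le1$\\
$R_2$ & $\omega_S=\omega_P$, \ $\sigma_S=-\sigma_P$ & $\Re\ip{\Ch_T}{\Ch_S}=-\ip{\Ch_T}{\Ch_P}=+1$ & $|\C_V|=1$\\
$S_1$ & $\omega_S=\omega_P$, \ $\sigma_S=-\sigma_P$ & $\Re\ip{\Ch_T}{\Ch_S}=-\ip{\Ch_T}{\Ch_P}=-1$ & $\zeta\le1$\\
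\hline
\end{tabular}
\caption{\footnotesize Necessary and sufficient conditions for non-aligned data to come from a single leptoquark. The last two rows require $\C_T\ne0$. Every entry is measurable without form factor values.}
\label{tab:cond}
\end{table}

\medskip\noindent
{\bf (III)} {\it Non-aligned data are reproduced by a given leptoquark, for some couplings and some admissible hadronic functions, if and only if they satisfy the corresponding row of Table~\ref{tab:cond}.}
\medskip

This statement concerns the semileptonic decays alone, and constraints from other processes apply in addition. The three classes $R_2$, $S_1$ and $\{U_1,V_2\}$ are mutually exclusive. One CP-even observable of the $D$ mode, linear in the tensor amplitude, already separates them. Inserting Eqs.~\eqref{eq:ampD} and \eqref{eq:split}, we obtain
\begin{equation}
 \Delta\equiv G_{vv}G_{at}-G_{av}G_{vt}=s\,g\,h^2\kappa_S|\C_V|^2\,\Re\ip{\C_S'}{\C_T}\,.
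\end{equation}
For $\C_T=\pm\C_S/K$ the last factor is $\pm|\C_S'|^2/K$. Hence, {\it at every $q^2$ and for all admissible form factors, non-aligned couplings give $\Delta>0$ for $R_2$, $\Delta<0$ for $S_1$ and $\Delta=0$ for a vector leptoquark.}

Less can be concluded when both vectors are aligned. For $1+\kappa_X\sigma_X>0$ throughout, the data still give $|\C_V|$ and show whether $\C_T$ vanishes. A nonzero $\C_T$ excludes the vector leptoquarks and $S_3$, and $|\C_V|\neq1$ excludes $R_2$ and $V_2$. However, by Sec.~\ref{sec:FF}, an $R_2$ with real couplings to $\nu_\tau$ cannot then be told from an $S_1$ with $|\C_V|=1$ without further hadronic input.

To see how large the effects may be, we turn to the $R_2$ solution of the anomaly. Form factors are used in this paragraph only to locate that solution. With $K=7.8$, the numerical formulae of Ref.~\cite{IKW}, summed over flavours, become
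\begin{equation}
\begin{split}
 R(D)/R(D)^{\rm SM}&=1+1.63\,\sigma_S+1.02\,(\sigma_S^2+\omega_S^2)\,,\\
 R(\Dst)/R(\Dst)^{\rm SM}&=1-0.77\,\sigma_S+0.30\,(\sigma_S^2+\omega_S^2)\,.
\end{split}
\end{equation}
Solving them with Eqs.~\eqref{eq:data} and \eqref{eq:SM}, and propagating only the experimental errors, we get
\begin{equation}
 \sigma_S=-0.05\pm0.05\,,\qquad \omega_S=0.55\pm0.05\,.
\end{equation}
The solution is far from aligned. For $m_b=4.18$~GeV and $m_c=0.92$~GeV \cite{IKW}, Eqs.~\eqref{eq:line} and \eqref{eq:lineP} give
\begin{equation}
 \delta_S\simeq21^\circ,\ 35^\circ,\ 46^\circ\,,\qquad \delta_P\simeq13^\circ,\ 22^\circ,\ 30^\circ
 \qquad\text{at}\quad q^2=4,\ 7,\ 10~{\rm GeV}^2\,,
\end{equation}
whereas both angles vanish identically in the SM. The normalized discriminant is $\Delta/(G_{vv}^{3}G_{aa})^{1/2}=(g/h)(\omega_S/K)\sin\delta_S$, which is about $0.06$ at $7~{\rm GeV}^2$ for $F_T\simeq F_1$.

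Finally, real measurements use finite bins, and we give two ways to handle them. The first is exact and applies when CP is violated. Let $p=\ip{\C_V}{\C_P}/|\C_V|^2$. In the $\Dst$ mode, define $X=\Re\ip a{v_z}$ at $\hat d=\hat z$ and $Y=-2\Re\ip a{v_y}$ at $\hat d=(\hat x+\hat z)/\sqrt2$. With $\mu=s_*h_\perp|\C_V|^2>0$, we have
\begin{equation}
 \frac{h_\perp}{h_0}X=\mu\,(1+\kappa_P\Re\,p)\,,\qquad Y=-\mu\,\kappa_P\,\Im\,p\,.
\end{equation}
The ratio $h_\perp/h_0$ is measured in $\Bbar\to\Dst\ell\nubar$. Eliminating $\mu$ gives a relation that is linear in the $\tau$ data and so holds for a bin of any width,
\begin{equation}
 \Re\,p\int dq^2\,\N\kappa_PY+\Im\,p\int dq^2\,\N\kappa_P\frac{h_\perp}{h_0}X=-\int dq^2\,\N\,Y\,.
 \label{eq:binned}
\end{equation}
For two adjacent bins, this linear system has determinant $\Im\,p\,(I_1I_2'-I_2I_1')$, where $I_k=\int dq^2\,\N\mu\kappa_P^k$ and the prime marks the upper bin. The bracket is positive, because $I_2/I_1$ is a weighted mean of the increasing function $\kappa_P$. Two bins covering the whole spectrum thus determine the complex number $p$ exactly whenever $\Im\,p\neq0$.

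The second way bounds the bias of the angles. Let $\cos\bar\delta$ be the first ratio in Eq.~\eqref{eq:cos}, formed from the integrals of $\N G$ over a bin. Suppose that $0\le c_1\le\cos\delta\le c_2$ and $0<m\le|a|/|v|\le M$ in the bin. Then
\begin{equation}
 \frac{2\sqrt{mM}}{m+M}\,c_1\le\cos\bar\delta\le c_2\,.
\end{equation}
The upper bound is the Cauchy--Schwarz inequality. The lower one is the classical reverse inequality, obtained by integrating $(M|v|-|a|)(|a|-m|v|)\ge0$ and using $x+y\ge2\sqrt{xy}$. Known kinematic factors may be divided out of $a$ beforehand. A remaining variation of $\pm10\%$ in $|a|/|v|$ lowers the left-hand side by only $0.5\%$.

\section{Conclusions}\label{sec:concl}

We have determined what $\Bbar\to D^{(*)}\tau\nubar$ can reveal about leptoquarks when only the signs of the form factors are trusted. For non-aligned scalar couplings, giving up the form factor values costs exactly one of twelve parameters, the modulus of the tensor coefficient. The scalar and pseudoscalar coefficients are read from the straight lines \eqref{eq:line} and \eqref{eq:lineP}, which remain exact in the presence of the tensor operator.

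The form-factor-dependent correlations of Ref.~\cite{STTW} can then be replaced by the necessary and sufficient conditions of Table~\ref{tab:cond}. These hold for arbitrary complex couplings and neutrino flavours. The sign of $\Delta$ distinguishes the two scalar leptoquarks, and Eq.~\eqref{eq:flavour} gives the flavour content of the undetected neutrino. In principle, the $R_2$ explanation of the present excess can therefore be tested in these decays with no lattice or heavy quark value for any form factor.

Our results have two main limitations. First, each aligned scalar coefficient, as in the $S_1$ or $U_1$ solution with real couplings to $\nu_\tau$, requires one more hadronic number. We have shown that this is unavoidable for arbitrary admissible form factors. Second, we have made no sensitivity study, and we do not claim a smaller error than that of a fit using computed form factors. For orientation, Ref.~\cite{Asadi} estimates statistical errors of $0.02$--$0.04$ on the integrated $D$-mode asymmetries from 3000 pion events. The angle $\delta_S$ is the natural first target, while tests that need the small quantity $G_{tt}$ will be much harder.

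\appendix

\section{Hadronic matrix elements}\label{app:FF}

We use the standard form factors with the conventions of Ref.~\cite{STTW}. For $\Bbar\to D$,
\begin{equation}
 s=r\,\frac{m_B^2-m_D^2}{\sqrt{q^2}}F_0\,,\qquad h=\sqrt{\frac\lambda{q^2}}\,F_1\,,\qquad g=\frac{4\sqrt\lambda}{m_B+m_D}F_T\,.
\end{equation}
For $\Bbar\to\Dst$, the pion emission replaces the $\Dst$ polarization vector by $\hat d$. The maps $\hat d\mapsto\vec v$ and $\hat d\mapsto\vec t$ are linear and commute with rotations about $\hat z$. They are therefore diagonal in the helicity basis, with real eigenvalues, which gives the form \eqref{eq:ampDst}. With $m_\pm=m_B\pm m_\Dst$,
\begin{equation}
\begin{gathered}
 s_*=r\sqrt{\frac\lambda{q^2}}\,A_0\,,\qquad h_\parallel=m_+A_1\,,\qquad h_\perp=\frac{\sqrt\lambda}{m_+}V\,,\\
 h_0=\frac{m_+}{2m_\Dst\sqrt{q^2}}\Big[(m_+m_--q^2)A_1-\frac{\lambda}{m_+^2}A_2\Big]\,,\\
 g_\parallel=\frac{4m_+m_-}{\sqrt{q^2}}T_2\,,\qquad g_\perp=4\sqrt{\frac\lambda{q^2}}\,T_1\,,\\
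 g_0=\frac2{m_\Dst}\Big[(m_B^2+3m_\Dst^2-q^2)T_2-\frac\lambda{m_+m_-}T_3\Big]\,.
\end{gathered}
\end{equation}
The amplitudes of Ref.~\cite{STTW} are $H_{V,\pm}=h_\parallel\mp h_\perp$, $H_{V,0}=-h_0$, $4H_{T,\pm}=g_\perp\pm g_\parallel$ and $4H_{T,0}=-g_0$.

The Ward identities make the scalar and pseudoscalar amplitudes equal to $\sqrt{q^2}/(m_b\mp m_c)$ times the time component of the corresponding current amplitude. The latter enters $a$ with a factor $r$, as shown in Appendix~\ref{app:dist}. This gives Eq.~\eqref{eq:A}, since $\sqrt{q^2}/r=q^2/m_\tau$.

Let $y_c>y_b>0$ be the rapidities of the $D^{(*)}$ and the $\Bbar$ in the $\tau\nubar$ frame, and put $y_\pm=(y_c\pm y_b)/2$. In the heavy quark limit, up to a common positive factor containing the Isgur--Wise function,
\begin{equation}
\begin{aligned}
 (s,h,g)&=(r\cosh y_+,\ \sinh y_+,\ 4\sinh y_-)\,,\\
 (s_*,h_0,h_\parallel,h_\perp)&=(r\sinh y_+,\ \cosh y_+,\ \cosh y_-,\ \sinh y_-)\,,\\
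 (g_0,g_\parallel,g_\perp)&=4\,(\cosh y_-,\ \cosh y_+,\ \sinh y_+)\,.
\end{aligned}
\end{equation}
All ten functions are positive. The assumption of Sec.~\ref{sec:H} is that corrections to this limit do not reverse a sign.

\section{Distributions and polarizations}\label{app:dist}

Let $\hat k$ be the $\tau$ direction and $\Pi_\pm=(1\pm\vec\sigma\cdot\hat k)/2$. The antineutrino is described by a two-component spinor $\eta$ with $\Pi_+\eta=\eta$. Up to a common factor, the chiral components of the $\tau$ spinor are $u_L=(r\Pi_++\Pi_-)\xi$ and $u_R=(\Pi_++r\Pi_-)\xi$. For each flavour the amplitude is proportional to
\begin{equation}
 u_L^\dagger\,(v^0+\vec\sigma\cdot\vec v)\,\eta+u_R^\dagger\,(\mathcal S+\vec\sigma\cdot\vec t\,)\,\eta=\xi^\dagger\chi\,,
\end{equation}
where $(v^0,\vec v)$, $\mathcal S$ and $\vec t$ are the hadronic vector, scalar and tensor amplitudes including their coefficients. In a right-handed frame $(\hat e_1,\hat e_2,\hat k)$, the helicity components of $\chi$ are
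\begin{equation}
 \chi_+=a+\vec u_+\cdot\hat k\,,\qquad \chi_-=\vec u_-\cdot(\hat e_1+i\hat e_2)\,,\qquad a=rv^0+\mathcal S\,.
\end{equation}
With Appendix~\ref{app:FF}, the sum $|\chi_+|^2+|\chi_-|^2$ reproduces the rates and the forward-backward coefficients of Ref.~\cite{STTW}.

We choose $\hat e_1$ along the component of the pion momentum transverse to $\hat k$. The $\tau$ decay then has the weight
\begin{equation}
 (1+c)|\chi_+|^2+(1-c)|\chi_-|^2+2\sqrt{1-c^2}\,\Re\ip{\chi_+}{\chi_-}\,,
 \label{eq:weight}
\end{equation}
where
\begin{equation}
 |\chi_-|^2=|\vec u_-|^2-|\vec u_-\cdot\hat k|^2+i\hat k\cdot\langle\vec u_-\times\vec u_-\rangle\,.
\end{equation}
At fixed $c$, phase space is the invariant measure on the orientations of the frame. At fixed $\hat n$ we therefore have
\begin{equation}
 \hat k=\cos\psi\,\hat n-\sin\psi\,\hat m\,,\qquad \hat e_1=\sin\psi\,\hat n+\cos\psi\,\hat m\,,\qquad \hat e_2=\hat n\times\hat m\,,
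\end{equation}
with the unobserved unit vector $\hat m\perp\hat n$ uniformly distributed. Writing $N_{ij}=n_in_j-\delta_{ij}/3$, the averages over $\hat m$ are
\begin{equation}
\begin{gathered}
 \overline{k_i}=\cos\psi\,n_i\,,\qquad \overline{e_{1i}}=\sin\psi\,n_i\,,\qquad \overline{e_{2i}}=0\,,\qquad
 \overline{k_ik_j}=\tfrac13\delta_{ij}+P_2(\cos\psi)N_{ij}\,,\\
 \overline{k_ie_{1j}}=\tfrac32\sin\psi\cos\psi\,N_{ij}\,,\qquad \overline{k_ie_{2j}}=-\tfrac12\sin\psi\,\epsilon_{ijk}n_k\,.
\end{gathered}
\end{equation}
Inserting them into Eq.~\eqref{eq:weight} gives Eq.~\eqref{eq:F}.

It remains to check that the eight coefficients can be separated. The dependence on $\hat n$ distinguishes the scalars $M$, the vectors $W$ and the tensors $Q$. Within each group we need linearly independent functions of $c$. For the scalars these are $1\pm c$.

Let $\beta=(1-r^2)/(1+r^2)$ be the $\tau$ velocity, $\gamma$ its Lorentz factor and $\beta^*$ the pion velocity in the $\tau$ rest frame. Since $\beta<0.58$ and $\beta^*\simeq0.99$, the ratio $b=\beta/\beta^*$ lies between 0 and 1. The boost gives
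\begin{equation}
 \cos\psi=\frac{\gamma(c+b)}{Z}\,,\qquad \sin\psi=\frac{\sqrt{1-c^2}}{Z}\,,\qquad Z^2=\gamma^2(c+b)^2+1-c^2\,.
\end{equation}
Up to constants and a common power of $Z$, the functions multiplying the vectors are $(1\pm c)(c+b)$ and $1-c^2$. The first two are independent and vanish at $c=-b$, where the third does not.

The functions multiplying the tensors are likewise $(1\pm c)L(c)$ and $(1-c^2)(c+b)$, with $L(c)=2\gamma^2(c+b)^2-(1-c^2)$. Since $L(-b)<0<L(1)$, the first two have a common zero in $(-b,1)$, where the third does not vanish. Each group is thus linearly independent, and every coefficient in Eq.~\eqref{eq:F} is a linear moment of the visible distribution.

\end{document}
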